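\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{\bf The Epimorphism Problem for Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{{\bf Proof:\ }}{\hfill$\square$\vspace{.2in}}

\def\ov{\overline}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\maketitle

\noindent {\bf Abstract:} It is shown that no algorithm can decide, from two finite Coxeter matrices,
whether the first Coxeter group maps onto the second.
The problem is already unsolvable for chordal Coxeter groups, even when the source is fixed
and the target is a strongly rigid group of fixed rank.
It is also unsolvable for one fixed target.
As an application, we show that finite quotients do not detect epimorphisms between Coxeter groups.

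\section{Introduction}

The epimorphism problem for Coxeter groups asks for an algorithm that takes two finite Coxeter matrices
and decides whether the group of the first maps onto the group of the second.
A finitely generated Coxeter group is linear, and hence Hopfian,
so two such groups are isomorphic exactly when each maps onto the other.
Thus the epimorphism problem contains the isomorphism problem.
Ratcliffe and Tschantz \cite{R-T} solved the isomorphism problem for chordal Coxeter groups.
Fioravanti \cite{Fioravanti} has recently solved it in general by proving the twist conjecture,
to which it had been reduced by Howlett and M\"uhlherr \cite{H-M} and Marquis and M\"uhlherr \cite{M-M}.

Much less is known about quotients.
Mihalik, Ratcliffe, and Tschantz \cite{M-R-T} used Coxeter quotients as isomorphism invariants,
and Genevois \cite{Genevois} described the homomorphisms between right-angled Coxeter groups.
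The epimorphism problem is unsolvable for nilpotent groups by Remeslennikov \cite{Remeslennikov},
and for word hyperbolic groups by Baumslag, Miller, and Short \cite{B-M-S}.
Those proofs write an unsolvable problem into the defining relators.
A Coxeter relator records only the order of a product of two generators, so a different method is needed.

In this paper, we prove that the epimorphism problem for Coxeter groups is unsolvable,
and that either of the two groups can be held fixed.
First, there is a chordal Coxeter group $W$ such that no algorithm decides
which Coxeter groups are quotients of $W$.
Here it suffices to use targets of one fixed rank, whose Coxeter matrices depend on a single prime $p$.
Up to finitely many exceptions, the primes for which there is an epimorphism
can form any prescribed recursively enumerable set of primes.
Second, there is a Coxeter group $\widehat V$ such that no algorithm decides
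which Coxeter groups map onto $\widehat V$.
In both theorems the targets are infinite and irreducible, and their Coxeter matrices have finite entries.
Such groups are chordal. They are also strongly rigid,
that is, all their sets of Coxeter generators are conjugate \cite{C-M}, \cite{F-H-M}.

Our proofs use four older ideas.
Unsolvability enters through a fiber product, as in the work of Mihailova \cite{Mihailova}
and Miller \cite{Miller} on products of free groups.
One relation makes a whole group collapse, as in the Adian--Rabin theorem (see \cite{L-S}).
The edges of a graph serve as Coxeter generators and act as twisted transpositions,
as in Rowen, Teicher, and Vishne \cite{R-T-V}.
Long words are spelled by the diagram twists of Brady, McCammond, M\"uhlherr, and Neumann \cite{B-M-M-N}.
The main work is to build a source whose Coxeter relations leave an epimorphism almost no freedom.

In \S 2, we fix terminology and quote some known results.
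In \S 3, we study triangles of reflections.
In \S 4, we prove the frame rigidity theorem.
In \S 5, we encode a finite 2-complex in a Coxeter system.
In \S 6, we prove the reduction theorem.
In \S 7 and \S 8, we deduce the fixed source theorem and the fixed target theorem.
In \S 9, we give the application to finite quotients and solve the problem for right-angled targets.

\section{Preliminaries}

We follow the terminology of \cite{R-T}, and refer to Davis \cite{Davis} for the basic theory.
Let $(W,S)$ be a Coxeter system, and let $m(s,t)$ be the order of $st$.
For $s\neq t$, we call $m(s,t)$ a {\it label}.
The rank $|S|$ is finite unless we say otherwise.

The {\it {\rm P}-diagram} of $(W,S)$ has vertex set $S$ and an edge for each finite label.
The system is {\it complete} if all its labels are finite.
It is {\it chordal} if each cycle of length at least four in its P-diagram has a chord.
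The {\it components} of a subset $T$ of $S$ are the connected components of the graph on $T$
with an edge for each label greater than 2, and the system is {\it irreducible} if $S$ has one component.
The {\it odd components} of $S$ are defined in the same way from the finite odd labels.
Generators in the same odd component are conjugate,
and the odd components index a basis of the abelianization of $W$ over $\mathbb Z/2$.

A {\it reflection} is a conjugate of an element of $S$.
A {\it visual subgroup} is a subgroup $\la T\ra$ with $T\subset S$.
If $\la T\ra$ is finite, its longest element is denoted by $\ell_T$.
We write $T^\perp$ for the set of $s\in S$ such that $m(s,t)=2$ for all $t\in T$.

Every finite subgroup of $W$ is conjugate into a finite visual subgroup.
We need two facts from the classification of finite Coxeter groups.
A finite irreducible system with a label greater than 5 has rank two.
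A prime that divides the order of a finite Coxeter group of rank $n$
either divides a label or is at most $n+1$.

\begin{lemma}\label{centralizer}
{\rm (Deodhar \cite{Deodhar}, Brink and Howlett \cite{B-H})}
Let $(W,S)$ be a Coxeter system of any rank, and let $J=\{s,t\}\subset S$ with $m(s,t)$ odd and at least $7$.
Then $\la J\ra$ is conjugate to no other visual subgroup, and its centralizer is $\la J^\perp\ra$.
\end{lemma}

This is the case of Prop.~5.5 of \cite{Deodhar} in which $J$ lies in no larger finite irreducible subsystem.
That proposition then shows that an element conjugating $\la J\ra$ to a visual subgroup
lies in $\la J^\perp\ra\times\la J\ra$.

\begin{lemma}\label{kernel}
{\rm (Gal \cite{Gal}, Bonnaf\'e and Dyer \cite{B-D})}
Let $(W,S)$ be a Coxeter system, and let $S=A\cup F$ be a partition
such that each label between $A$ and $F$ is even or infinite.
Let $N$ be the kernel of the retraction $W\to\la A\ra$ that kills $F$.
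Then $\{usu^{-1} : u\in\la A\ra,\ s\in F\}$ is a set of Coxeter generators for $N$, possibly infinite.
\end{lemma}

\begin{theorem}\label{higman}
{\rm (Higman \cite{Higman})}
A finitely generated group with a recursively enumerable set of defining relators
embeds in a finitely presented group.
\end{theorem}

\section{Reflection Triangles}

Triangles of reflections were studied by M\"uhlherr and Weidmann \cite{M-W}
and by Caprace and M\"uhlherr \cite{C-M-tri}.
We need only a simple case, and we include a proof.

\begin{lemma}\label{triangle}
Let $(N,\Sigma)$ be a Coxeter system of any rank whose labels are all at least $4$.
Let $r_1,r_2,r_3$ be reflections that generate an infinite group,
and suppose that each $r_ir_j$ has finite order.
Then there is a $g\in N$ such that $g^{-1}r_ig\in\Sigma$ for $i=1,2,3$.
\end{lemma}
\begin{proof}
By passing to a visual subgroup, we may assume that $\Sigma$ is finite.
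The Davis complex of $(N,\Sigma)$ is a CAT(0) complex of dimension two.
Its 1-skeleton is the Cayley graph, and its 2-cells are regular Euclidean $2m$-gons with $m\geq 4$.
The fixed set of a reflection is called its {\it wall}.
A wall is convex and separates the complex into two halves.
It is a graph whose edges join centers of 2-cells to midpoints of their sides.
Exactly $m$ walls pass through the center of a $2m$-gon.
Two distinct walls meet exactly when their reflections generate a finite group,
and then they meet in one point, which is a center.

A {\it wall triangle} is a geodesic triangle whose vertices are three distinct centers
and whose sides lie in three distinct walls.
Call it {\it small} if no side has a center in its interior.
The walls of $r_1,r_2,r_3$ meet pairwise and have no common point, so they determine a wall triangle.

Let $xyz$ be a small wall triangle, with $x$ the center of a $2m$-gon.
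We claim that the angle at $x$ is $\pi/m$.
If not, some wall $H$ through $x$ passes strictly between the two sides at $x$.
As $H$ meets these sides only at $x$, it separates $y$ from $z$.
Then $H$ meets the interior of $[y,z]$ in a center, which is a contradiction.

Next we claim that every wall triangle is small.
The possible perimeters form a discrete set, so if the claim fails,
there is a counterexample $xyz$ of least perimeter.
Let $x'$ be the center of a $2m$-gon, lying in the interior of $[x,y]$.
As $m\geq 4$, there is a wall $H$ through $x'$ all of whose angles with $[x,y]$ are at least $2\pi/m$.
This wall separates $x$ from $y$, and so it meets one of the other sides, say at a point $y'$ of $[z,x]$.
Then $xx'y'$ is a wall triangle.
Its perimeter is less than that of $xyz$, since the unique geodesic from $x'$ to $y'$ lies in $H$ and so avoids $y$.
Hence $xx'y'$ is small, and its angle at $x'$ is $\pi/m$. This contradicts the choice of $H$.

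Thus each side of the triangle determined by $r_1,r_2,r_3$ crosses exactly one edge of the Cayley graph.
By the first claim, any two of these three edges share a vertex.
The Cayley graph is bipartite, so all three share a vertex $g$.
Then $g^{-1}r_ig\in\Sigma$ for each $i$.
\end{proof}

\section{The Frame Rigidity Theorem}

Let $(U,A)$ be a Coxeter system with $|A|\geq 2$.
For each subset $T$ of $A$, including the empty set, let $F_T$ be a set of two new generators.
Let $F$ be the disjoint union of the sets $F_T$.
Extend the Coxeter matrix of $A$ to $R=A\cup F$ as follows.
\begin{enumerate}
\item If $s\in F_T$ and $a\in A$, then $m(s,a)=2$ if $a\in T$, and $m(s,a)=10$ otherwise.
\item The labels within $F$ are distinct primes, each at least 7,
none of which is the order of an element of $U$.
\end{enumerate}
We call $F$ a {\it frame}, the labels within $F$ the {\it frame primes},
and the resulting Coxeter system $(V,R)$ a {\it framing} of $(U,A)$.

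We have $F_T^\perp=T$. Hence Lemma \ref{centralizer} gives
\begin{equation}\label{pin}
\hbox{the centralizer of $F_T$ in $V$ is $\la T\ra$.}
\end{equation}
In particular, the centralizer of $F_\emptyset$ is trivial.
Let $\rho:V\to U$ be the retraction that kills $F$,
and let $\pi:V\to\la F\ra$ be the retraction that kills $A$.
Let $N$ be the kernel of $\rho$, and let $\Sigma$ be its set of Coxeter generators from Lemma \ref{kernel}.
As $V=NU$, every conjugate in $V$ of an element of $F$ is a reflection of $(N,\Sigma)$.

\begin{lemma}\label{finite}
Let $T\subset R$ with $\la T\ra$ finite.
Then $N\cap\la T\ra$ has order at most $2$, or is dihedral of order $10$,
or is $\la s,t\ra$ with $s,t\in F$.
If a frame prime $m(s,t)$ divides the order of $\la T\ra$,
then $N\cap\la T\ra=\la s,t\ra$ and $T\subset\{s,t\}\cup\{s,t\}^\perp$.
\end{lemma}
\begin{proof}
No two elements of $F$ commute, so at most one component of $T$ meets $F$.
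Every label at an element of $F$ is 2 or is at least 7.
Hence this component is $\{s\}$, or $\{s,a\}$ with $a\in A$, or $\{s,t\}\subset F$.
Accordingly $N\cap\la T\ra$ is $\la s\ra$, or $\la s,asa\ra$, or $\la s,t\ra$.
The last assertion follows, since no frame prime divides the order of $\rho\la T\ra$.
\end{proof}

\begin{lemma}\label{sigma}
The labels of $(N,\Sigma)$ are all at least $5$.
If $\sigma,\sigma'\in\Sigma$ and the order of $\sigma\sigma'$ is the frame prime $m(s,t)$,
then $\{\sigma,\sigma'\}=u\{s,t\}u^{-1}$ for some $u\in U$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{finite}.
In the second, Lemma \ref{finite} shows that $\la\sigma,\sigma'\ra$ is conjugate in $V$ to $\la s,t\ra$.
As $V=NU$, it is conjugate in $N$ to the visual subgroup $\la usu^{-1},utu^{-1}\ra$ of $(N,\Sigma)$
for some $u\in U$.
Now apply Lemma \ref{centralizer} to $(N,\Sigma)$.
\end{proof}

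\begin{lemma}\label{five}
The group $\la F\ra$ has no element of order $3$ or $5$,
and it cannot be generated by five elements of order at most $2$.
\end{lemma}
\begin{proof}
The maximal finite visual subgroups of $\la F\ra$ are dihedral of order twice a frame prime.
This proves the first assertion, and shows that every involution of $\la F\ra$ is a reflection.
In the geometric representation on $\mathbb R^F$, if $g$ is a product of reflections,
then the image of $g-1$ lies in the span of their roots.
Hence at least $|F|$ reflections are needed to generate $\la F\ra$, and $|F|\geq 8$.
\end{proof}

\begin{theorem}\label{frame}
{\rm (The Frame Rigidity Theorem)}
Let $(V,R)$ be a framing of $(U,A)$ with frame $F$, and let $f:\la F\ra\to V$ be a homomorphism.
Then either $f$ is constant on $F$, or there is a $g\in V$ such that $f(s)=gsg^{-1}$ for all $s\in F$.
\end{theorem}
\begin{proof}
Suppose $f(s)=f(t)$ with $s\neq t$.
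If $t'$ is a third element of $F$, then the order of $f(st')$ divides two distinct primes, and so $f(t')=f(s)$.
Hence we may assume that $f(st)$ has order $m(s,t)$ for all distinct $s,t\in F$.

Write $F_\emptyset=\{s_0,s_1\}$.
By Lemma \ref{finite}, the group $f\la F_\emptyset\ra$ is conjugate into $\la F_\emptyset\ra$, and so $\rho f(s_0)=1$.
Now $\rho f$ is constant on $F$, since no frame prime is the order of an element of $U$.
Therefore $f\la F\ra\subset N$.
By Lemma \ref{finite} again, $f\la s,t\ra$ is conjugate to $\la s,t\ra$ for all distinct $s,t\in F$.
Hence each $f(s)$ is a reflection of $(N,\Sigma)$.

Let $s_2\in F-F_\emptyset$.
The group $f\la s_0,s_1,s_2\ra$ is infinite,
since the order of a finite subgroup of $V$ is divisible by at most one frame prime.
By Lemmas \ref{triangle} and \ref{sigma}, there is a $v\in N$ such that
$\sigma_i=v^{-1}f(s_i)v$ lies in $\Sigma$ for $i=0,1,2$.
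By Lemma \ref{sigma}, there are $u,u'\in U$ such that
$$\{\sigma_0,\sigma_1\}=u\{s_0,s_1\}u^{-1}\quad\hbox{and}\quad
\{\sigma_0,\sigma_2\}=u'\{s_0,s_2\}u'^{-1}.$$
Applying $\pi$ to both equations gives $\pi(\sigma_0)=s_0$.
Hence
$$\sigma_0=us_0u^{-1}=u's_0u'^{-1},\qquad \sigma_1=us_1u^{-1},\qquad\sigma_2=u's_2u'^{-1}.$$
Let $\omega$ be a reduced word in $A$ for $u^{-1}u'$.
Then $\omega s_0$ and $s_0\omega$ are reduced words for the same element,
so they differ by braid moves, by Tits's solution of the word problem.
No braid move can involve the single letter $s_0$, since $m(s_0,a)=10$ for all $a\in A$.
Hence $\omega$ is empty and $u=u'$.

Thus $g=vu$ satisfies $f(s_i)=gs_ig^{-1}$ for $i=0,1,2$.
The element $g$ does not depend on $s_2$, since the centralizer of $F_\emptyset$ is trivial.
\end{proof}

\section{The Arc System of a Complex}

Let $K$ be a finite connected 2-complex with a base vertex $o$.
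We assume that each edge has two distinct ends and that each 2-cell is a triangle.
Two edges may have the same ends.
Form $K^+$ from $K$ by attaching a pendant edge at every vertex.
Let $X$ consist of the vertices of $K^+$ and one more symbol $*$,
and let $\hat X=\{\hat v: v\in X\}$ be a disjoint copy of $X$.
Homotopies of paths fix endpoints.

We define a finite set of {\it arcs}. Each arc has two distinct {\it ends} in $X\cup\hat X$.
\begin{enumerate}
\item Let $P$ be an edge path in $K^+$ of length at most 3 with distinct endpoints.
Its homotopy class, taken up to reversal, is a {\it path arc} $[P]$, whose ends are the endpoints of $P$.
\item There are two arcs $a$ and $b$ with ends $*$ and $o$.
\item For each $v\in X$, there is an arc $d_v$ with ends $v$ and $\hat v$, called an {\it anchor}.
\end{enumerate}
Let $A$ consist of the arcs and two more elements $c$ and $h$.
Two arcs have label 2 if they have no common end, and label 3 if they have exactly one common end.
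We set
$$m(a,b)=m(a,h)=2,\qquad m(a,c)=3,$$
$$m(b,c)=m(d_*,c)=m(h,c)=5.$$
All other labels that involve $c$ or $h$ are 60.
It remains to label the pairs of distinct path arcs with the same ends, which we call {\it parallel}.
Suppose that each such pair has been given a finite label.

Let $\ov G$ be the quotient of $\pi_1(K,o)$ obtained by killing the loop
$(e\,e'^{-1})^{m}$, with $m=m([e],[e'])$, whenever $e$ and $e'$ are edges of $K$
with the same initial and terminal vertices and $[e]\neq[e']$.
We require that
\begin{equation}\label{admissible}
(P\,P'^{-1})^{m([P],[P'])}\ \hbox{is trivial in $\ov G$}
\end{equation}
whenever $[P]$ and $[P']$ are parallel and $P,P'$ have the same initial vertex.
We then call the complete Coxeter system $(U,A)$ with these labels an {\it arc system} of $K$ with {\it group} $\ov G$.

Let $u,v\in X$ be distinct.
A {\it route} from $u$ to $v$ is a set $T$ of arcs, other than anchors, of one of two forms.
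Either $T=\{\alpha\}$, where $\alpha$ has ends $u,v$,
or $T=\{\alpha,\beta\}$, where $\alpha$ has ends $u,v'$ and $\beta$ has ends $v',v$ for some third element $v'$ of $X$.
Thus $\ell_T=\alpha$ in the first case, and $\ell_T=\alpha\beta\alpha=\beta\alpha\beta$ in the second.

\begin{lemma}\label{route}
Let $T$ be a route from $u$ to $v$.
Then $\ell_T$ is the unique element $g$ of $\la T\ra$ such that $g^2=(gd_u)^3=(gd_v)^3=1$.
\end{lemma}
\begin{proof}
The set $T\cup\{d_u,d_v\}$ is of type ${\bf A}_3$ or ${\bf A}_4$.
It generates the symmetric group on the ends of its arcs, and $\ell_T$ is the transposition $(u\,v)$.
This is the only element of order at most 2 in $\la T\ra$
whose products with $(u\,\hat u)$ and with $(v\,\hat v)$ have odd order.
\end{proof}

An {\it equation} is a pair $(T_1,T_2)$ of routes with the same ends.
The {\it basic equations} are the following:
\begin{enumerate}
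\item $(\{\alpha\},\{\alpha\})$, for each arc $\alpha$ that is not an anchor;
\item $(\{[P],[P']\},\{[P'']\})$, for all path arcs $[P],[P'],[P'']$
such that the product $PP'$ is defined and homotopic to $P''$.
\end{enumerate}
A homomorphism $q$ from $U$ to a group is {\it flat}
if $q(\ell_{T_1})=q(\ell_{T_2})$ for every basic equation $(T_1,T_2)$.

For each edge path $P$ in $K$ that starts at $o$, define $t_P\in U$ as follows.
If $P$ has length zero, then $t_P=a$. If $e$ is an edge, then $t_{Pe}=[e]\,t_P\,[e]$.

\begin{lemma}\label{transport}
Let $q$ be flat, and let $P$ be an edge path in $K$ from $o$ to $v$.
\begin{enumerate}
\item If $\alpha$ is a path arc and $v$ is not an end of $\alpha$, then $q(\alpha)$ commutes with $q(t_P)$.
\item If $ef$ is a path in $K$ that starts at $v$ and has three distinct vertices,
and $J=\{[e],[f]\}$, then $q(t_{Pef})=q(\ell_J\,t_P\,\ell_J)$.
\item If $P$ is a loop that is trivial in $\ov G$, then $q(t_P)=q(a)$.
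\end{enumerate}
\end{lemma}
\begin{proof}
We omit $q$ from the notation.

(1) We use induction on the length of $P$.
For length zero, the assertion holds by the definition of the labels.
Assume it for $P$, and let $e$ be an edge of $K$ from $v$ to $v'$.
Put $t=t_P$ and $t'=[e]t[e]$.
Let $\alpha$ be a path arc that does not have $v'$ as an end.
There are three cases.

First, suppose that $v$ is not an end of $\alpha$.
Then $\alpha$ commutes with $[e]$ and with $t$, and hence with $t'$.

Second, suppose that $\alpha=[P']$, where $P'$ starts at $v$ and has length at most 2.
By flatness, $[e]\alpha[e]=[e^{-1}P']$.
This arc does not have $v$ as an end, so it commutes with $t$.
Hence $\alpha$ commutes with $t'$.

In the remaining case, $\alpha=[e_1e_2e_3]$, where the path has no backtracking
and has vertices $v,v_1,v_2,u$ with $u\neq v,v'$.
Then $v_1$ and $v_2$ are distinct vertices of $K$.
Let $f$ be the pendant edge starting at $v_1$. Its free end is none of $v,v',u$.
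By flatness,
$$\alpha=[e_1f]\,[f^{-1}e_2e_3]\,[e_1f].$$
The middle factor commutes with $t'$ by the first case, and the outer factors do so by the second.

(2) We have $\ell_J=[f][e][f]$, and $[f]$ commutes with $t_P$ by (1).

(3) The loop $P$ can be reduced to the constant loop by three kinds of moves and their inverses:
delete a subpath $ee^{-1}$;
replace two sides $ef$ of a 2-cell by the third side;
delete one of the subpaths $(e\,e'^{-1})^m$ used to define $\ov G$.
The first move does not change $t_P$, since $[e]^2=1$.
The second does not, by (2) and flatness.
The third does not, since $([e'][e])^m=1$.
\end{proof}

\begin{lemma}\label{collapse}
Let $q$ be a homomorphism from $U$ to a group such that $q(a)=q(b)$. Then $q$ is constant on $A$.
\end{lemma}
\begin{proof}
We again omit $q$.
The relations $(ac)^3=(bc)^5=1$ give $c=a$.
Then $(ad_*)^3=(cd_*)^5=1$ gives $d_*=a$, and $(ha)^2=(hc)^5=1$ gives $h=a$.

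Let $\beta$ be an arc other than $a,b,d_*$. Then $\beta$ commutes with $d_*$, and hence with $a$.
So if $\beta$ has label 3 with an arc already known to equal $a$, then $\beta=a$.
This gives $d_o=a$.
Moving along edge paths of $K^+$, we obtain $[e]=a$ for each edge $e$ and $d_v=a$ for each vertex $v$.
Finally, each path arc has label 3 with an anchor.
\end{proof}

\begin{lemma}\label{model}
Let $L$ be an edge loop in $K$ at $o$ whose class $w$ in $\ov G$ has order $2$.
Then there are flat homomorphisms $\theta_1,\theta_2$ from $U$ to one group,
which agree on $A-\{h\}$, such that
$$\theta_1(a)\neq 1,\quad \theta_1(t_L)=\theta_1(b),\quad
\theta_1(h)=\theta_2(ah),\quad\theta_1(ah)=\theta_2(h).$$
\end{lemma}
\begin{proof}
Choose a maximal tree in $K^+$, so that each edge path $P$ has a value $\gamma(P)$ in $\ov G$.
Let $\Omega=\ov G\times(X\cup\hat X)$.
For $\gamma\in\ov G$ and distinct $u,v\in X\cup\hat X$, let $\tau(u,v,\gamma)$ be the permutation of $\Omega$
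that exchanges $(\eta,u)$ with $(\eta\gamma,v)$ for every $\eta\in\ov G$ and fixes all other points.
Note that $\tau(u,v,\gamma)=\tau(v,u,\gamma^{-1})$.
Let both $\theta_1$ and $\theta_2$ be given on arcs by
$$[P]\mapsto\tau(u,v,\gamma(P)),\qquad d_v\mapsto\tau(v,\hat v,1),$$
$$a\mapsto\tau(*,o,1),\qquad b\mapsto\tau(*,o,w),$$
where $P$ runs from $u$ to $v$.

If $u,v,v'$ are distinct, then conjugating either of $\tau(u,v,\gamma)$ and $\tau(v,v',\gamma')$ by the other
gives $\tau(u,v',\gamma\gamma')$.
This verifies the relations of label 3 between arcs, and the basic equations.
It also shows that $t_L$ maps to $\tau(*,o,w)$.
Arcs with no common end map to permutations with disjoint supports.
The product $\tau(u,v,\gamma)\tau(u,v,\gamma')$ has the same order as $\gamma\gamma'^{-1}$.
So the relations between parallel arcs hold by (\ref{admissible}), and the images of $a$ and $b$ commute.

Choose one element $\eta$ from each coset $\{\eta,\eta w\}$ in $\ov G$.
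Call the six points
$$(\eta,*),\ \ (\eta w,*),\ \ (\eta,o),\ \ (\eta w,o),\ \ (\eta,\hat *),\ \ (\eta w,\hat *)$$
a {\it block}, and number them $1,\ldots,6$ in this order.
On every block, $a$, $b$, and $d_*$ act as $(13)(24)$, $(14)(23)$, and $(15)(26)$, respectively.
Define
$$\theta_1(c)=\theta_2(c)=(13)(25),\qquad\theta_1(h)=(14)(23),\qquad\theta_2(h)=(12)(34)$$
on every block, and let these permutations fix the points outside the blocks.
The product of $(13)(25)$ with $(13)(24)$ is a 3-cycle.
Its product with each of $(14)(23)$, $(12)(34)$, $(15)(26)$ is a 5-cycle.
The elements $\theta_1(a)$, $\theta_1(h)$, $\theta_2(h)$ are the three involutions of a Klein four-group.
This gives the relation of label 2 between $a$ and $h$, and the last two equations of the lemma.

Only the labels 60 remain. Let $s$ be $c$ or $h$, and let $\alpha$ be an arc.
If $\alpha$ has no end in $\{*,\hat *,o\}$, then the images of $s$ and $\alpha$ commute.
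If $\alpha$ is $a$, $b$, or $d_*$, then both act on each block as products of two transpositions.
Otherwise $\alpha$ maps to $\tau(o,v,\gamma)$ with $v\neq *,\hat *$,
and the same is true after we enlarge each block by the points $(\eta\gamma,v)$ and $(\eta w\gamma,v)$.
In these last two cases all other points are fixed.
A product of four transpositions has no cycle of length greater than 5, so its order divides 60.
\end{proof}

\section{The Reduction Theorem}

Let $(U,A)$ be an arc system of $K$ with group $\ov G$,
and let $(V,R)$ be a framing of $(U,A)$ with frame $F$.

We first define the target.
The group $V\times V$ has two commuting copies of $R$ as Coxeter generators.
Add a generator $y$ that has label 2 with the four elements of the two copies of $F_\emptyset$,
and label 4 with all the others.
Call the resulting Coxeter group $\widehat V$.
Its system is infinite, complete, and irreducible, and killing $y$ retracts $\widehat V$ onto $V\times V$.

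We build the source from a P-diagram $\Gamma_0$.
Let $D$ be the set of anchors, and let $F^1$ and $F^2$ be two copies of $F$.
Begin with the complete diagram on $F^1\cup F^2\cup D$ in which each $F^i\cup D$ is labeled like the subset $F\cup D$ of $R$,
and all labels between $F^1$ and $F^2$ are 2.
To {\it attach} an equation $(T_1,T_2)$ with ends $u,v$ means to add a vertex with six edges:
two labeled 3, to $d_u$ and $d_v$, and four labeled 2, to the elements of $F^1_{T_1}\cup F^2_{T_2}$.
Attach every basic equation.
Then add a vertex $c$ with an edge labeled 5 to $d_*$,
and edges labeled 2 to the elements of $F^1_{\{c\}}\cup F^2_{\{c\}}$.
This is $\Gamma_0$.

For $i=1,2$, define a map $\psi_i$ from the vertices of $\Gamma_0$ to $V$.
It identifies $F^i$ with $F$, sends $F^{3-i}$ to 1, is the identity on $D\cup\{c\}$,
and sends an equation $(T_1,T_2)$ to $\ell_{T_i}$.
By Lemma \ref{route} and the definition of the labels, $\psi_i$ respects the Coxeter relations of $\Gamma_0$.

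Now let $L$ be an edge loop in $K$ at $o$ of one of the following two kinds.

\medskip
{\it First kind.} Here $L=e\,e'^{-1}$, where $e$ and $e'$ are edges from $o$ to one vertex.
Attach the equation $(\{a,[e]\},\{b,[e']\})$ to $\Gamma_0$, and call the new vertex $r$.
Put $n=0$ and $z_0=1$. Let $\phi_i=\psi_i$ on $\Gamma_0$, and let
$$\phi_1(r)=[e]\,a\,[e],\qquad\phi_2(r)=[e']\,b\,[e'].$$

{\it Second kind.} Here $L=e_nf_n\cdots e_1f_1$, where each path $e_jf_j$ has three distinct vertices.
Let $J_j=\{[e_j],[f_j]\}$, and let $z_j=\ell_{J_1}\cdots\ell_{J_j}$, with $z_0=1$.
Consider the subdiagram of $\Gamma_0$ induced by $F^1_{J_j}\cup F^2_{J_j}$
and the two equations $(\{\alpha\},\{\alpha\})$ with $\alpha\in J_j$.
The two equations are isolated vertices of this subdiagram,
so exchanging them and fixing the other four vertices is an automorphism of it.
Take copies $\Gamma_1,\ldots,\Gamma_n$ of $\Gamma_0$,
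and for each $j$ glue $\Gamma_j$ to $\Gamma_{j-1}$ along this subdiagram by this automorphism.
Then add a vertex $r$ with an edge labeled 3 to $d_*$ in $\Gamma_0$,
and edges labeled 2 to $F^1_{\{a\}}$ in $\Gamma_n$ and to $F^2_{\{b\}}$ in $\Gamma_0$.
Let $\phi_i(s)=z_j\psi_i(s)z_j^{-1}$ for $s$ in $\Gamma_j$, and let
$$\phi_1(r)=z_n\,a\,z_n^{-1},\qquad\phi_2(r)=b.$$
The maps $\phi_i$ are well defined, since $\ell_{J_j}$ centralizes $F_{J_j}$ and exchanges the two elements of $J_j$.
They respect the relations at $r$, since $z_n$ commutes with $d_*$.

\medskip
For either kind, finish by adding two more vertices.
A vertex $k$ has edges labeled 2 to $F^1_{\{a,h\}}\cup F^2_{\{a,h\}}$ in $\Gamma_0$,
and a vertex $y$ has edges labeled 2 to $F^1_\emptyset\cup F^2_\emptyset$ in $\Gamma_0$.
Let $(W_L,S)$ be the Coxeter system with this P-diagram. Setting
$$\phi_1(k)=h,\qquad\phi_2(k)=ah,\qquad\phi_1(y)=\phi_2(y)=1,$$
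we obtain epimorphisms $\phi_1,\phi_2:W_L\to V$.

For every flat homomorphism $q$, we have
\begin{equation}\label{trigger}
q\phi_1(r)=q\phi_2(r)\quad\hbox{if and only if}\quad q(t_L)=q(b).
\end{equation}
For the first kind, this holds because $t_L=[e'][e]a[e][e']$.
For the second, it follows from Lemma \ref{transport}(2).

\begin{lemma}\label{chordal}
The Coxeter matrix of $(W_L,S)$ depends only on $K$, $L$, and the labels within $F$.
If $L$ is of the first kind, then $(W_L,S)$ is chordal.
\end{lemma}
\begin{proof}
The labels of parallel arcs were not used in the construction of the diagram.
For the first kind, the diagram is complete on $F^1\cup F^2\cup D$, and no two other vertices are adjacent.
If a cycle of length at least four contains one of the other vertices,
then the two neighbors of that vertex span a chord.
Otherwise the cycle lies in a complete subdiagram.
\end{proof}

\begin{lemma}\label{epis}
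Let $f:W_L\to V$ be an epimorphism.
After $f$ is composed with a suitable inner automorphism of $V$,
it agrees on $S-\{k\}$ with $\phi_1$ or with $\phi_2$, and $f(k)$ is $h$ or $ah$.
\end{lemma}
\begin{proof}
Let $C$ be the set of all generators other than $k$, $y$, and the elements of the copies of $F^1$ and $F^2$.
Any two elements of $C$ are joined by a path in $C$ with labels 3 and 5,
since $K^+$ is connected and consecutive diagrams $\Gamma_j$ share equations.
By Lemma \ref{five}, the epimorphism $\pi f:W_L\to\la F\ra$ is constant on $C$.

Suppose that $f$ is constant on each copy of $F^1$ and on each copy of $F^2$.
Consecutive copies overlap, so $\pi f$ takes at most five values on $S$.
This contradicts Lemma \ref{five}.
Hence for some $i\in\{1,2\}$, the map $f$ is not constant on some copy of $F^i$.
By the Frame Rigidity Theorem, $f$ is injective on that copy.
Consecutive copies share two elements, so by induction $f$ is constant on no copy of $F^i$.
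Thus there are $g_0,\ldots,g_n\in V$ such that $f(s)=g_j\psi_i(s)g_j^{-1}$ for all $s$ in the copy of $F^i$ in $\Gamma_j$.
We may assume that $g_0=1$.

By (\ref{pin}), a generator that commutes with the copy of $F^i_T$ in $\Gamma_j$
is mapped by $f$ into $g_j\la T\ra g_j^{-1}$.
In particular, $f$ kills $y$ and every copy of $F^{3-i}$.
The elements of $C$ are conjugate, so $f$ kills all of them or none.
If it kills them all, then $U=\rho f(W_L)$ is generated by $\rho f(k)$, which is absurd.
Hence $f$ kills no element of $C$.

Let $s$ be an anchor or the vertex $c$ of $\Gamma_j$.
Then $s$ commutes with $F^i_{\{s\}}$, and so $f(s)=g_jsg_j^{-1}$.
Lemma \ref{route} now shows that $f$ maps each equation $(T_1,T_2)$ attached to $\Gamma_j$ to $g_j\ell_{T_i}g_j^{-1}$.
Thus $f(s)=g_j\psi_i(s)g_j^{-1}$ for every vertex $s$ of $\Gamma_j$.
If $L$ is of the first kind, this also gives $f(r)=\phi_i(r)$.

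Suppose $L$ is of the second kind.
Compare the two formulas for $f$ on the six vertices along which $\Gamma_{j-1}$ and $\Gamma_j$ are glued.
We find that $g_{j-1}^{-1}g_j$ centralizes $F_{J_j}$ and exchanges the two elements of $J_j$.
By (\ref{pin}), it lies in the dihedral group $\la J_j\ra$ of order 6, and so it is $\ell_{J_j}$.
Hence $g_j=z_j$ for all $j$.
Now $f(r)$ is a nontrivial element of $z_n\la a\ra z_n^{-1}$ if $i=1$, and of $\la b\ra$ if $i=2$.
So again $f(r)=\phi_i(r)$.

We have shown that $f=\phi_i$ on $S-\{k\}$.
This set is mapped into the proper visual subgroup $\la R-\{h\}\ra$, and $f(k)\in\la a,h\ra$ by (\ref{pin}).
As $f$ is onto, $f(k)$ is $h$ or $ah$.
\end{proof}

\begin{theorem}\label{reduction}
{\rm (The Reduction Theorem)}
Let $L$ be a loop of the first or second kind whose class $w$ in $\ov G$ satisfies $w^2=1$.
Then the following are equivalent:
\begin{enumerate}
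\item $w=1$,
\item $W_L$ maps onto $\widehat V$,
\item $W_L$ maps onto $V\times V$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Let $H$ be the image of $\phi=(\phi_1,\phi_2):W_L\to V\times V$.
Both projections of $H$ are onto.
By Goursat's lemma, there are a group $Q$ and epimorphisms $q_1,q_2:V\to Q$ such that
$$H=\{(g,g'): q_1(g)=q_2(g')\}.$$
Now $H$ contains $(s,1)$ and $(1,s)$ for $s\in F$, and $(s,s)$ for $s\in A-\{h\}$.
So $q_1$ and $q_2$ kill $F$ and agree on $A-\{h\}$.
Their restrictions to $U$ are flat, since $H$ contains $(\ell_{T_1},\ell_{T_2})$ for each basic equation.
As $\phi(r)\in H$, we have $q_1(t_L)=q_1(b)$ by (\ref{trigger}).
Hence $q_1(a)=q_1(b)$ by Lemma \ref{transport}(3).
By Lemma \ref{collapse}, both $q_1$ and $q_2$ are constant on $A$.
As $\phi(k)\in H$, we get
$$q_1(a)=q_1(h)=q_2(ah)=q_2(a)^2=1.$$
Therefore $Q$ is trivial and $H=V\times V$.
Regard $V\times V$ as a visual subgroup of $\widehat V$, and change $\phi(y)$ from 1 to $y$.
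The relations at $y$ still hold, and we obtain an epimorphism $W_L\to\widehat V$.
Thus (1) implies (2).

Statement (2) implies (3), since $\widehat V$ retracts onto $V\times V$.

Assume (3), and let $(f_1,f_2):W_L\to V\times V$ be an epimorphism.
Then there are no homomorphisms $\lambda_1,\lambda_2$ from $V$ to one group
with $\lambda_1$ nontrivial and $\lambda_1f_1=\lambda_2f_2$.
We may assume that $f_1$ and $f_2$ are as in the conclusion of Lemma \ref{epis}.
If both agree with the same $\phi_i$ on $S-\{k\}$, then $\pi f_1=\pi f_2$, which is impossible.
So after exchanging the factors if necessary, $f_i=\phi_i$ on $S-\{k\}$ for $i=1,2$.

Let $\varepsilon:U\to\{\pm1\}$ send each element of $A$ to $-1$.
Then $\varepsilon\rho f_1$ and $\varepsilon\rho f_2$ agree on $S-\{k\}$, and so they differ at $k$.
Hence $(f_1(k),f_2(k))$ is $(h,ah)$ or $(ah,h)$.

Suppose $w\neq 1$, and let $\theta_1,\theta_2$ be as in Lemma \ref{model}.
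We check that $\theta_1\rho f_1=\theta_2\rho f_2$.
Both sides kill $y$ and all copies of $F^1$ and $F^2$.
They agree on the other vertices of each $\Gamma_j$,
since $\theta_1$ and $\theta_2$ are flat and agree on $\la A-\{h\}\ra$, which contains $z_j$.
They agree at $r$ by (\ref{trigger}), and at $k$ by the last two equations of Lemma \ref{model}.
As $\theta_1\rho$ is nontrivial, this is a contradiction.
Thus (3) implies (1).
\end{proof}

\section{The Fixed Source Theorem}

\begin{lemma}\label{primes}
Let ${\cal P}$ be a recursively enumerable set of primes.
Then there is a finitely presented group $G$, with an element $x$ of infinite order
and an element $w$ satisfying $w^2=1$, such that for every prime $p$,
the element $w$ is trivial in $G_p=G/\la\!\la x^p\ra\!\ra$ if and only if $p\in{\cal P}$.
\end{lemma}
\begin{proof}
Let
$$H_0=\la t,\beta,\gamma\ |\ [\beta,t^q\gamma t^{-q}]:\ q\in{\cal P}\ra.$$
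Put $\beta_i=t^i\beta t^{-i}$ and $\gamma_i=t^i\gamma t^{-i}$ for $i\in\mathbb Z$.
Then $H_0=M\rtimes\la t\ra$, where $M$ is the right-angled Artin group on the $\beta_i$ and $\gamma_i$
with relators $[\beta_i,\gamma_{i+q}]$ for $q\in{\cal P}$.
By Theorem \ref{higman}, the group $H_0$ lies in a finitely presented group $H$.
Let $H'=\la H,x\ |\ [t,x]\ra$, and let $u=tx$.
Let $\Delta$ be a dihedral group of order 8 with Coxeter generators $\beta',\gamma'$,
and let $w=[\beta',\gamma']$, which has order 2 in $\Delta$. Define
$$G=\la H'\times\Delta,\ z\ |\ zuz^{-1}=u,\ \ z\beta z^{-1}=\beta\beta',\ \ z\gamma z^{-1}=\gamma\gamma'\ra.$$
Killing $H$, $\Delta$, and $z$ shows that $x$ has infinite order in $G$.

Suppose $p\in{\cal P}$. In $G_p$ we have $u^p=t^p$, and so $[\beta,u^p\gamma u^{-p}]=1$.
Conjugating this relation by $z$ gives $w=1$.

Suppose $p\notin{\cal P}$.
The group $H'_p=H'/\la\!\la x^p\ra\!\ra$ is $H\ast_{\la t\ra}(\la t\ra\times\mathbb Z/p)$. It contains
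$$H_0\ast_{\la t\ra}(\la t\ra\times\mathbb Z/p)=(M\ast\mathbb Z/p)\rtimes\la t\ra.$$
Here $u^i\beta u^{-i}=x^i\beta_ix^{-i}$ and $u^i\gamma u^{-i}=x^i\gamma_ix^{-i}$.
No element of ${\cal P}$ is divisible by $p$.
So the $\beta_i$ and $\gamma_i$ with $i$ in one residue class modulo $p$ freely generate a free subgroup of $M$.
The subgroups $x^jMx^{-j}$ with $0\leq j<p$ generate their free product.
Hence the elements $u^i\beta u^{-i}$ and $u^i\gamma u^{-i}$, for $i\in\mathbb Z$,
freely generate a free subgroup of $M\ast\mathbb Z/p$.
As $u$ projects to $t$, the elements $u,\beta,\gamma$ freely generate a free subgroup of $H'_p$.
Therefore $u,\beta\beta',\gamma\gamma'$ freely generate a free subgroup of $H'_p\times\Delta$.
Thus $G_p$ is an HNN extension of $H'_p\times\Delta$, and $w\neq 1$ in $G_p$.
\end{proof}

\begin{lemma}\label{complex}
Let $G$ be a finitely presented group, and let $x,w\in G$.
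Then there is a complex $K$ as in \S 5, with fundamental group $G$, such that
\begin{enumerate}
\item the conjugacy classes of $x$ and $w$ are represented by edge loops of length $2$, and
\item every closed edge path of length at most $6$ represents a conjugate of a power of $x$ or of $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Triangulate the complex of a finite presentation of $G$ that has $x$ and $w$ among its generators.
Subdivide it barycentrically until each closed edge path of length at most 6
lies in the open star of an original vertex, and so is null homotopic.
Call the result $K_0$. The elements $x$ and $w$ are represented by embedded cycles of $K_0$.

For each of these two cycles $Z$, attach an annulus $Z\times[0,4]$ to $K_0$ along $Z\times\{0\}$.
Triangulate $Z\times[0,3]$ by using the circles $Z\times\{j\}$, the vertical edges, and one diagonal of each square.
Divide $Z\times\{4\}$ into two edges, and triangulate $Z\times[3,4]$ by edges that join its two boundary circles.
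Call the result $K$. Then (1) holds.

A closed edge path of length at most 6 that meets $Z\times\{4\}$ stays in the annulus of $Z$.
A closed edge path of length at most 6 that meets neither of the two outer circles
is homotopic, by vertical projection, to such a path in $K_0$. This proves (2).
\end{proof}

\begin{theorem}\label{source}
{\rm (The Fixed Source Theorem)}
Let ${\cal P}$ be a recursively enumerable set of primes.
Then there are a chordal Coxeter system $(W,S)$ of finite rank
and a family of Coxeter groups $\widehat V_p$, indexed by the sufficiently large primes, such that
\begin{enumerate}
\item the Coxeter matrix of $\widehat V_p$ is obtained from one finite matrix by writing $p$ in certain fixed positions,
\item the system of $\widehat V_p$ is infinite, complete, and irreducible, and
\item $W$ maps onto $\widehat V_p$ if and only if $p\in{\cal P}$.
\end{enumerate}
In particular, there is a chordal Coxeter group $W$ such that
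no algorithm decides which chordal Coxeter groups are quotients of $W$.
\end{theorem}
\begin{proof}
Take $G,x,w$ from Lemma \ref{primes} and $K$ from Lemma \ref{complex}.
Let $L$ be the loop of length 2 that represents $w$, and take its initial vertex as $o$.
Then $L$ is of the first kind.

Let $[P]$ and $[P']$ be parallel arcs, with $P$ and $P'$ of length at most 3 and starting at the same vertex.
By Lemma \ref{complex}(2), the loop $P\,P'^{-1}$ represents either a conjugate of a nontrivial power of $x$ or a conjugate of $w$.
Give the pair the label $p$ in the first case and the label 2 in the second.
Each loop killed in the definition of $\ov G$ is then trivial in $G_p$,
and one of them represents $x^p$ by Lemma \ref{complex}(1).
Hence $\ov G=G_p$, and (\ref{admissible}) holds.
We have defined an arc system $(U_p,A)$ with group $G_p$.
The set $A$ does not depend on $p$, and all the labels lie in $\{2,3,5,60,p\}$.

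Fix distinct primes greater than $\max(5,|A|+1)$ as the labels within $F$, and let $p$ exceed them all.
None of the fixed primes is the order of an element of $U_p$, so they define a framing $V_p$ of $U_p$.
Let $\widehat V_p$ be the target built from $V_p$ in \S 6. Then (1) and (2) hold.
By Lemma \ref{chordal}, the group $W=W_L$ is chordal and does not depend on $p$.
Statement (3) follows from the Reduction Theorem and Lemma \ref{primes}.
For the last assertion, take ${\cal P}$ to be nonrecursive.
\end{proof}

\section{The Fixed Target Theorem}

\begin{lemma}\label{involutions}
There are a finitely presented group $G$ and a computable sequence of words $w_1,w_2,\ldots$ in its generators
such that $w_j^2=1$ in $G$ for all $j$, and the set of $j$ with $w_j=1$ in $G$ is not recursive.
\end{lemma}
\begin{proof}
Let ${\cal N}$ be a set of positive integers that is recursively enumerable but not recursive.
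Consider the group with generators $w_1,w_2,\ldots$,
and with relators $w_j^2$ for all $j$ and $w_j$ for $j\in{\cal N}$.
In this group, $w_j=1$ exactly when $j\in{\cal N}$.
The Higman--Neumann--Neumann construction (Theorem IV.3.1 of \cite{L-S}) embeds it
in a recursively presented group with two generators, and expresses each $w_j$ by an explicit word.
Now apply Theorem \ref{higman}.
\end{proof}

\begin{theorem}\label{target}
{\rm (The Fixed Target Theorem)}
There is an infinite, complete, irreducible Coxeter system of finite rank, with group $\widehat V$,
such that no algorithm decides whether the Coxeter group of a given finite Coxeter matrix maps onto $\widehat V$.
\end{theorem}
\begin{proof}
Let $G$ and $w_1,w_2,\ldots$ be as in Lemma \ref{involutions}.
Choose a finite simplicial 2-complex $K_0$ with a vertex $o$ and fundamental group $G$,
and let $K$ be its barycentric subdivision.
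By first subdividing $K_0$, we may assume that every closed edge path of length at most 6 in $K$ is null homotopic.
Then there are no parallel arcs, so $K$ has an arc system with group $G$.
Choose a framing of this system, and let $\widehat V$ be the target built from it in \S 6.
These data are finite and are now fixed.

Given $j$, we can compute an edge loop in $K_0$ at $o$ that represents $w_j$.
Its subdivision $L_j$ is a loop of the second kind in $K$,
and the Coxeter matrix of $W_{L_j}$ can be computed from $L_j$.
By the Reduction Theorem, $W_{L_j}$ maps onto $\widehat V$ if and only if $w_j=1$ in $G$.
\end{proof}

\section{Finite Quotients and Right-Angled Targets}

A standard way to show that one group does not map onto another
is to find a finite quotient of the second that is not a quotient of the first.
Although Coxeter groups are residually finite, this method does not suffice for them.

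\begin{theorem}
There are chordal Coxeter groups $W$ and $W'$ of finite rank such that
every finite quotient of $W'$ is a quotient of $W$, but $W'$ is not a quotient of $W$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{source} with ${\cal P}$ nonrecursive.
Let ${\cal Q}$ be the set of primes $p$ such that $\widehat V_p$ is defined
and has a finite quotient that is not a quotient of $W$.
Whether a finitely presented group maps onto a given finite group can be decided by a finite search.
Hence ${\cal Q}$ is recursively enumerable.
It is disjoint from ${\cal P}$, and the set of primes outside ${\cal P}$ is not recursively enumerable.
So infinitely many primes lie in neither set.
Let $W'=\widehat V_p$ for a sufficiently large such prime.
\end{proof}

A Coxeter system is {\it right-angled} if each of its labels is 2 or $\infty$.
The next proposition solves the epimorphism problem for right-angled targets.
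Thus the targets in Theorems \ref{source} and \ref{target} could not have been right-angled.

\begin{proposition}
Let $(W,S)$ be a Coxeter system, and let $(V,R)$ be a right-angled Coxeter system.
Then $W$ maps onto $V$ if and only if $S$ has distinct odd components $C_r$, one for each $r\in R$,
such that $m(s,s')=\infty$ whenever $s\in C_r$, $s'\in C_{r'}$, and $m(r,r')=\infty$.
\end{proposition}
\begin{proof}
Given such components, map $C_r$ to $r$ for each $r$, and kill the other generators.
Finite labels between distinct odd components are even, so this defines an epimorphism.

Conversely, let $f:W\to V$ be an epimorphism.
The induced map of abelianizations has a matrix over $\mathbb Z/2$ of rank $|R|$,
with rows indexed by $R$ and columns by the odd components of $S$.
A nonzero term of a nonzero maximal minor gives distinct odd components $C_r$
such that the image of $f(s)$ has nonzero $r$-coordinate for $s\in C_r$.
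Suppose $s\in C_r$, $s'\in C_{r'}$, and $m(s,s')<\infty$.
Then $f\la s,s'\ra$ is conjugate into a finite visual subgroup $\la T\ra$, and $T$ must contain $r$ and $r'$.
Hence $m(r,r')<\infty$.
\end{proof}

\end{document}
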